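# Minimizing Code Switching Operations Beyond a Fixed Gate Sequence

Claude

*Autonomous unpublished manuscript*

## Abstract

Code switching achieves universal fault-tolerant computation by moving logical qubits between two codes, and every move is expensive. For a fixed gate sequence, the fewest switches can be found with a minimum cut. That optimum, however, depends on how the computation happens to be written. In this work, we minimize switches between the 2D and 3D color codes over all implementations of a Clifford+T circuit that remain correct when its T angles are treated as free parameters. This includes gate commutation, Clifford resynthesis, ancillas, measurements and postselection. We show that the minimum is given by a rank formula over $\mathbb F_2$, and that a circuit attaining it can be constructed in polynomial time without ancillas or additional T gates. The result is never worse than min-cut and can be better by a factor linear in the number of qubits. For a given order of the T gates, we also solve the problem exactly when only a limited number of 3D code blocks is available.

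## 1 Introduction

Transversal gates act on encoded qubits without spreading errors, but no single code has a universal set of them [1]. *Code switching* [2–4] therefore pairs two codes, typically a 2D color code for Clifford gates and a 3D color code for T gates. A switch requires fault-tolerant gauge measurements or a freshly prepared code block, so a compiler should use as few switches as possible.

Two approaches address this task at the logical level:

- *Heuristic rewriting.* Wu et al. [5] reorder gates so that several T gates share their switches. They give no optimality guarantee.
- *Exact placement.* Weilandt, Peham and Wille [6] keep the gates fixed and place the switches optimally by computing a minimum cut.

To our knowledge, the second is the strongest guarantee available. It determines how many switches one circuit needs, but not how many the computation needs. Under unrestricted unitary equivalence the latter question is NP-hard (Section 4.3). We therefore follow work on parametrized circuits [7, 8] and treat each T angle as a free parameter.

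In this setting, we determine the minimum exactly. For $n$ qubits and $g$ gates, of which $m$ are T gates, an optimal circuit can be found in time $O(ng+n^2m+n^4)$ (Theorem 1). The matching lower bound holds even if the implementation uses ancillas, postselection, and arbitrary affine combinations of the angles. On a family of arithmetic circuits, min-cut needs at least $2n^2/9$ switches, whereas our method needs at most $2n/3$. We also find the exact trade-off between switches and 3D blocks for a given order of the T gates (Theorem 2), and we show that choosing the best order under such a budget is NP-hard.

The closest technical precedent is the Hadamard minimization of Vandaele, Martiel, Perdrix and Vuillot [9], who express the optimal Hadamard count of a Pauli rotation sequence as a rank. Our matrix and our greedy synthesis are adaptations of theirs. Their algorithm was later proved optimal for parametrized circuits in which no parameter is repeated [8]. Our lower bound uses a different argument, which counts Fourier frequencies and does not need that assumption. The optimal choice of input and output codes and the treatment of limited 3D blocks are also new.

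Section 2 defines the model and the problem. Section 3 solves it and treats the budget on 3D blocks. Section 4 compares the result analytically with earlier methods, and Section 5 concludes.

## 2 Background and Motivation

We first recall the available gates and then specify which implementations may compete.

### 2.1 Code Switching

Each logical qubit is held in either the 2D or the 3D color code. All Clifford gates are transversal in the 2D code. Pauli gates, CNOT and T, and hence also S and CZ, are transversal in the 3D code. As in the evaluations of [6], we also use the *one-way CNOT* with a 3D control and a 2D target [4]. We call a switch from 2D to 3D an *up-switch* and its reverse a *down-switch*.

As in [6], the compiler chooses the code of each input and each output. Let $E$ be the set of these $2n$ ports. A *boundary* $J\subseteq E$ is the set of ports in the 3D code. It consists of a set $A_{\rm in}$ of inputs and a set $A_{\rm out}$ of outputs.

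**Example 1.** Write CX for the CNOT from qubit 1 to qubit 2, and apply, from left to right,
$$T_1T_2,\quad H_1H_2,\quad \mathrm{CX},\quad T_2,\quad \mathrm{CX},\quad H_1H_2,\quad \mathrm{CX},\quad T_2,\quad \mathrm{CX}.$$
The alternation of T and H forces one switch on qubit 1 and four on qubit 2. With only these five, the last CNOT has a 2D control and a 3D target. A sixth switch is needed, and six suffice, so min-cut returns 6.

### 2.2 Resulting Problem

Let $R(\theta)=\mathrm{diag}(1,e^{i\theta})$. Replacing the $j$-th $T$ or $T^\dagger$ gate of the input by $R(\theta_j)$ gives a family of unitaries $U(\theta)$, $\theta\in\mathbb R^m$.

A *run* is a finite sequence of switches and the following free operations. Here $z$ ranges over the computational basis states of the current 3D qubits.

1. A map $\sum_z |z\rangle\langle z|\otimes L_z$, where the $L_z$ are linear maps on the 2D qubits that do not depend on $\theta$. They may change the number of 2D qubits.
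2. A permutation of the states $|z\rangle$ that does not depend on $\theta$.
3. A diagonal gate $|z\rangle\mapsto e^{i(\lambda_z\cdot\theta+\varphi_z)}|z\rangle$, with arbitrary constants $\lambda_z\in\mathbb R^m$ and $\varphi_z\in\mathbb R$.
4. Adding a 3D qubit in state $|0\rangle$ or $|1\rangle$, or removing one by applying $\langle0|$ or $\langle1|$.
5. Renaming qubits, each of which keeps its code.

Preparing $|+\rangle$ in the 3D code counts as an up-switch, and measuring a 3D qubit in the $X$ basis counts as a down-switch. These are the steps on which teleportation-based switching [4] is built.

A run with overall operator $V(\theta)$ is an *implementation* if $V(\theta)=c(\theta)U(\theta)$ for all $\theta$, where the scalar function $c$ is not identically zero.

The model is deliberately generous, which strengthens the lower bound. Item 1 contains one-way CNOTs, as well as 2D ancillas and measurements with a given outcome. An adaptive protocol yields one run for each measurement record, and the bound applies to every record that implements $U$. Our own circuits use only the gates of Section 2.1 and one final renaming.

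> **Problem 1: Minimal Code Switching with Resynthesis**
>
> **Input:** A Clifford+T circuit.
>
> **Problem:** Find a boundary and an implementation with the fewest switches.

We write $\sigma(J)$ for the minimum with boundary $J$, and $\sigma^*=\min_J\sigma(J)$. Every solution considered in [6] for these codes is an implementation, so $\sigma^*$ is at most the min-cut value.

## 3 Solving Minimal Switching with a Rank Computation

This section first introduces the required linear algebra. We then solve Problem 1 and extend the solution to a limited number of 3D blocks.

### 3.1 Pauli Rotations and Frequencies

For a Hermitian Pauli operator $P$, let $R_P(\theta)=\frac{1+P}{2}+e^{i\theta}\frac{1-P}{2}$. Moving all Clifford gates to the end of the circuit gives the standard form [10]
$$U(\theta)=C\,R_{P_m}(\theta_m)\cdots R_{P_1}(\theta_1),\tag{1}$$
where $C$ is Clifford. Let $p_j\in\mathbb F_2^{2n}\setminus\{0\}$ represent $P_j$ up to sign. The symplectic form $\omega(p,p')$ is 0 for commuting operators and 1 otherwise. We write $p^\perp=\{w:\omega(w,p)=0\}$.

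For $x\in\mathbb F_2^m$, define the partial sums $s_j(x)=\sum_{i\le j}x_ip_i$. We call $x$ a *relation* if
$$s_m(x)=0\qquad\text{and}\qquad\omega(s_{j-1}(x),p_j)=0\ \text{ for all }j.\tag{2}$$
The relations form a linear space $K$. They are the deterministic parity checks of the circuit that measures $P_1,\dots,P_m$ in order, as in [11]. The *rank* of the sequence is
$$r=m-\dim K.$$
Equivalently, $r$ is the rank of the $(2n+m)\times m$ matrix of the linear system (2). For commuting operators, it is the ordinary rank of the $p_j$.

**Example 2.** In Example 1, $C=1$ and the sequence is $Z_1,\ Z_2,\ X_1X_2,\ Z_1Z_2$. The only nonzero relation is $1101$, so $r=3$.

An *exponential sum* is a finite sum $\sum_\lambda e^{i\lambda\cdot\theta}f_\lambda$ with scalar or matrix coefficients. The functions $e^{i\lambda\cdot\theta}$ are linearly independent, so the coefficients are unique. The vectors $\lambda$ with $f_\lambda\ne0$ are its *frequencies*.

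**Lemma 1.** *Let $W_0=0$ and $W_j=(W_{j-1}\cap p_j^\perp)+\langle p_j\rangle$. Call the index $j$ new if $p_j\notin W_{j-1}$. Then exactly $r$ indices are new, and $U$ has exactly $2^r$ frequencies, all of which lie in $\{0,1\}^m$.*

*Proof.* Let $K_j$ be the set of $x\in\mathbb F_2^j$ with $\omega(s_{i-1}(x),p_i)=0$ for all $i\le j$. Its elements are the pairs $(x',x_j)$ with $x'\in K_{j-1}$, $s_{j-1}(x')\in p_j^\perp$ and $x_j$ arbitrary. By induction, $W_j=s_j(K_j)$.

The relations of $p_1,\dots,p_j$ with $x_j=0$ are exactly the relations of $p_1,\dots,p_{j-1}$. A relation with $x_j=1$ exists if and only if $p_j\in s_{j-1}(K_{j-1})=W_{j-1}$. Hence $\dim K$ is the number of indices that are not new.

Expanding (1) gives
$$U(\theta)=\sum_{y\in\{0,1\}^m}e^{iy\cdot\theta}\,C\,\Pi_y,\qquad \Pi_y=\frac{1+(-1)^{y_m}P_m}{2}\cdots\frac{1+(-1)^{y_1}P_1}{2}.$$
We have $\Pi_y\neq0$ exactly when $y$ is a possible record for measuring $P_1,\dots,P_m$ on the maximally mixed state. By the stabilizer update rule [12], the stabilizer group after $j$ measurements is $W_j$ up to signs. The $j$-th outcome is uniformly random if $j$ is new, and determined by the earlier outcomes otherwise. There are therefore $2^r$ possible records. ∎

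### 3.2 Reducing Minimal Code Switching to Rank

To account for a boundary $J$, let $Q_b=C^\dagger Z_bC$ and form the *extended sequence*
$$(Z_a)_{a\in A_{\rm in}},\quad P_1,\dots,P_m,\quad (Q_b)_{b\in A_{\rm out}}.$$
Let $\rho(J)$ be its rank. In particular, $\rho(\emptyset)=r$.

**Theorem 1.**

*(a) Every implementation with boundary $J$ has at least $\rho(J)-|A_{\rm in}|$ up-switches and at least $\rho(J)-|A_{\rm out}|$ down-switches.*

*(b) Both bounds are attained by a circuit without ancillas or measurements. It uses $m$ gates $R(\pm\theta_j)$ and $O(nm+n^2)$ transversal Clifford gates. Hence*
$$\sigma(J)=2\rho(J)-|J|.$$

*(c) A boundary attaining $\sigma^*$, together with this circuit, can be computed in time $O(ng+n^2m+n^4)$.*

We prove the three parts in turn.

#### Lower bound

The first step is a sum over paths in the style of [13], in which only switches cause branching.

**Lemma 2.** *If a run starts and ends without 3D qubits and has $u$ up-switches and $d$ down-switches, then its operator is an exponential sum with at most $2^{\min(u,d)}$ frequencies.*

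*Proof.* Directly after each up-switch, insert $|0\rangle\langle0|+|1\rangle\langle1|$ on the switched qubit. This splits $V(\theta)$ into $2^u$ terms.

Consider a nonzero term. At every moment, its 3D register is in a computational basis state that depends neither on $\theta$ nor on the input. Indeed, this holds for the empty register, and it is preserved by operations 1–5, by down-switches, and by an up-switch followed by its projector. Each gate of type 3 thus contributes only a scalar phase that is affine in $\theta$. The term equals $e^{i\lambda\cdot\theta}$ times a constant matrix, so there are at most $2^u$ frequencies.

Reversing the run and transposing each operation gives a run for $V(\theta)^{\mathsf T}$ with $d$ up-switches. Transposition does not change the frequencies, so there are also at most $2^d$. ∎

Next we show that the scalar $c(\theta)$ cannot cancel frequencies. The proof uses the classical fact that vertices of Newton polytopes survive multiplication.

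**Lemma 3.** *Let $U$ be a unitary-valued exponential sum with frequencies in $\{0,1\}^m$. If $V=cU$ is an exponential sum and $c\not\equiv0$, then $V$ has at least as many frequencies as $U$.*

*Proof.* The function $c=2^{-n}\operatorname{tr}(U^\dagger V)$ is a nonzero exponential sum. Fix a frequency $y$ of $U$. Choose $w\in\mathbb R^m$ with $w_j>0$ where $y_j=1$ and $w_j<0$ where $y_j=0$. Then $y$ is the unique maximizer of $w\cdot y'$ over $y'\in\{0,1\}^m$. These conditions on $w$ are open, so we may also require that a unique frequency $\lambda$ of $c$ maximizes $w\cdot\lambda$.

It follows that $\lambda+y$ has exactly one decomposition into a frequency of $c$ and a frequency of $U$. Its coefficient in $V$ is a nonzero scalar times a nonzero matrix, so it is a frequency of $V$. Because the decomposition is unique, different $y$ give different frequencies. ∎

*Proof of Theorem 1(a).* Take an implementation with $u$ up-switches and $d$ down-switches. For each $a\in A_{\rm in}$, prepend an up-switch followed by a gate $R$ with a fresh angle. For each $b\in A_{\rm out}$, append such a gate followed by a down-switch. The new run has empty boundary, and it implements the family (1) of the extended sequence. Lemmas 1–3 give $u+|A_{\rm in}|\ge\rho(J)$ and $d+|A_{\rm out}|\ge\rho(J)$. ∎

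#### Construction

While emitting gates, we keep track of the set $A$ of 3D qubits and the product $F$ of all Clifford gates emitted so far. After $j$ rotations, the emitted circuit will equal $F\,R_{P_j}(\theta_j)\cdots R_{P_1}(\theta_1)$ up to a phase.

Let $W$ be the span of the vectors representing $F^\dagger Z_aF$ for $a\in A$. Then $\dim W=|A|$. Neither CNOTs within $A$ nor Clifford gates on the 2D qubits change $W$.

**Lemma 4.** *Each of the following moves takes $O(n)$ transversal Clifford gates.*

- *Drop: replace $W$ by any hyperplane of $W$, using one down-switch.*
- *Add: replace $W$ by $W+\langle p\rangle$, where $p\notin W$ and $W\subseteq p^\perp$, using one up-switch.*
- *Rotate: apply $R_P(\theta)$ for a nonzero $p\in W$, using one gate $R(\pm\theta)$ and no switch.*

*Proof.* Conjugation by $F$ identifies $W$ with the operators $Z^u$, $u\in\mathbb F_2^A$.

*Drop.* A hyperplane consists of those $Z^u$ that commute with some $X^v$, $v\ne0$. Use CNOTs within $A$ to conjugate $X^v$ to a single $X_a$, and switch $a$ down.

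*Add.* The operator $FPF^\dagger$ commutes with all $Z_a$, $a\in A$. It therefore equals $\pm Z^u\otimes P'$ with $P'$ acting on the 2D qubits, and $P'\ne1$ because $p\notin W$. Use 2D Clifford gates to conjugate $P'$ to a single $Z_b$, and switch $b$ up.

*Rotate.* Here $FPF^\dagger=\pm Z^u$. Use CNOTs within $A$ to conjugate it to $\pm Z_a$, and apply $R(\pm\theta)$ to $a$. The negative sign is handled by $R_{-P}(-\theta)=e^{-i\theta}R_P(\theta)$. ∎

*Proof of Theorem 1(b).* Start with $F=1$ and $A=A_{\rm in}$, and proceed as follows.

1. *Process the sequence.* Take each $P$ among $P_1,\dots,P_m,(Q_b)_{b\in A_{\rm out}}$ in order. If $W\not\subseteq p^\perp$, drop to $W\cap p^\perp$. If $p\notin W$, add $p$. If $P$ is one of the $P_j$, rotate by $\theta_j$.
2. *Prepare the outputs.* The $Q_b$ commute and are independent, so $W$ now contains them all. By Gaussian elimination with CNOTs within $A$, make the operators $FQ_bF^\dagger$ equal to $\pm Z$ on distinct qubits of $A$. Switch the other qubits of $A$ down. Rename the qubits so that $FQ_bF^\dagger=\pm Z_b$ and $A=A_{\rm out}$.
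3. *Apply the remaining Clifford operator* $G=CF^\dagger$.

In step 1, $W$ follows the recursion of Lemma 1 for the extended sequence. The first $|A_{\rm in}|$ indices of that sequence are new and are already accounted for by the initial $W$. The circuit thus has $\rho(J)-|A_{\rm in}|$ up-switches. Since $|A|$ goes from $|A_{\rm in}|$ to $|A_{\rm out}|$, it has $\rho(J)-|A_{\rm out}|$ down-switches.

It remains to show that step 3 needs no switch. We have $GZ_bG^\dagger=\pm Z_b$ for $b\in A$. We reduce $G$ to a 2D Clifford operator by multiplying it from the left with transversal gates. First, $X$ gates fix the signs, so that $G$ commutes with every $Z_b$, $b\in A$.

Now treat the qubits $b\in A$ one at a time. By its commutation relations with these $Z$ operators, $GX_bG^\dagger$ is, up to sign, $X_b$ or $Y_b$ times $Z^u\otimes P'$. Here $u$ is supported on $A\setminus\{b\}$, and $P'$ acts on the 2D qubits. The operator also commutes with $X_{b'}$ for every $b'$ treated earlier, so $u$ avoids those qubits.

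A controlled-$P'$ from $b$, CZ gates from $b$ to the support of $u$, and a power of $S_b$ conjugate this operator to $X_b$. The controlled-$P'$ consists of one-way CNOTs and single-qubit 2D Clifford gates. None of these operations disturbs the $Z$ operators on $A$ or the earlier $X_{b'}$.

In the end, $G$ commutes with all Pauli operators on $A$, so it acts only on the 2D qubits. Steps 2 and 3 use $O(n^2)$ gates in total. ∎

If $A_{\rm out}=\emptyset$, the construction uses neither one-way CNOTs nor renaming, so it is also optimal for schemes that lack them. Since switching all outputs down costs at most $n$, it comes within $n$ switches of the optimum for such schemes when the boundary is free.

#### Choosing the boundary

There are $4^n$ boundaries. We optimize over them by matroid partitioning, a tool previously applied to T-depth in [14].

*Proof of Theorem 1(c).* Let $D\subseteq\mathbb F_2^E$ be the projection onto the port coordinates of the relation space for $J=E$.

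In any extended sequence, the commutation condition in (2) is redundant at the ports. At an input, the partial sum is a product of $Z$ operators. At an output, it equals a sum of the remaining $Q_b$, because the total sum is zero. The relations for $J$ are therefore exactly the relations for $E$ that vanish on $E\setminus J$.

Projecting these relations onto $J$ has kernel $K$. The image is the space $D_J$ of vectors in $D$ supported on $J$. Let $N$ be a matrix with kernel $D$, and let $\operatorname{rk}(J)$ be the rank of its columns in $J$. Then
$$\rho(J)=m+|J|-\dim K-\dim D_J=r+\operatorname{rk}(J).$$

Let $\mu$ be the largest number of columns of $N$ that can be split into two linearly independent sets. The matroid union theorem [15, Ch. 42] states that
$$\mu=\min_{J\subseteq E}\big(2\operatorname{rk}(J)+|E\setminus J|\big).$$
Together with part (b), this gives
$$\boxed{\ \sigma^*=2r+\mu-2n.\ }$$

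Edmonds' partition algorithm [15, Ch. 42] returns $\mu$ and a minimizing $J$. On $2n$ columns it makes $O(n)$ augmentations, each costing $O(n^3)$ by Gaussian elimination.

To compute $D$, let $z(a)$ and $q(b)$ represent $\prod_iZ_i^{a_i}$ and $\prod_iQ_i^{b_i}$ for $a,b\in\mathbb F_2^n$. Set
$$L_0=\{(a,z(a)):a\in\mathbb F_2^n\},\qquad L_j=\{(a,w)\in L_{j-1}:w\in p_j^\perp\}+\langle(0,p_j)\rangle .$$
As in Lemma 1, $L_j$ records the input part and the partial sum of every vector satisfying the first $j$ commutation conditions. Hence $D=\{(a,b):(a,q(b))\in L_m\}$. Updating an echelon basis of $L_j\subseteq\mathbb F_2^{3n}$ takes $O(n^2)$ time per step.

Finally, stabilizer tableaux [12] yield the form (1) in time $O(ng+n^2)$ and carry out the construction in time $O(n^2m+n^3)$. ∎

**Example 3.** For Example 1, $D$ is spanned by the first input, the second input, and the sum of both outputs. Thus $N=(0\ 0\ 1\ 1)$, $\mu=2$ and $\sigma^*=6+2-4=4$. Starting both qubits in the 3D code, an optimal circuit is
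$$T_1T_2,\quad \mathrm{CX},\quad \downarrow_1,\quad H_1,\quad \uparrow_1,\quad T_1,\quad T_2,\quad \downarrow_1\downarrow_2,\quad H_1,\quad \mathrm{CX},$$
where the arrows denote switches. It saves two switches compared with min-cut.

### 3.3 Extension to a Limited Number of 3D Blocks

A 3D block needs considerably more physical qubits than a 2D block of the same distance, so a device may provide only a few. The bias edges of [6] discourage the use of one code but cannot enforce such a limit.

We say that a run has *budget* $k\ge1$ if it never holds more than $k$ qubits in the 3D code. It is *ordered* if each $\theta_j$ occurs only in one gate $\Delta_j$ of type 3, which involves no other angle, and $\Delta_1,\dots,\Delta_m$ are applied in this order. In this subsection, all inputs and outputs are in the 2D code and $m\ge2$. The resulting task is a version of offline paging [16] in which the cache is a subspace.

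Let $r[i,j]$ be the rank of the subsequence $p_i,\dots,p_j$.

**Theorem 2.** *The minimum number of switches of an ordered implementation with budget $k$ is $2\beta_k$, where*
$$\beta_k=\max_{\substack{h\ge0\\1=t_0<t_1<\dots<t_{h+1}=m}}\ \Big(\sum_{l=0}^{h}r[t_l,t_{l+1}]-kh\Big).$$
*An optimal circuit without ancillas or measurements can be computed in polynomial time.*

*Proof. Lower bound.* Consider a window $[i,j]$. Fix the other angles at values for which $c$ does not vanish identically. As a function of $\theta_i,\dots,\theta_j$, the operator $U$ is the product of rotations $i$ to $j$ between two constant unitaries. By Lemmas 1 and 3, $V$ has at least $2^{r[i,j]}$ frequencies in these angles.

Suppose there are $u$ up-switches between $\Delta_i$ and $\Delta_j$. Insert basis projectors on the whole 3D register just before $\Delta_i$, and on the switched qubit after each of these up-switches. As in Lemma 2, there are at most $2^{k+u}$ frequencies. Hence $u\ge r[i,j]-k$.

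For the first window we count from the start of the run, where the 3D register is empty. At least $r[1,t_1]$ up-switches therefore precede $\Delta_{t_1}$. Summing over the windows gives at least $\beta_k$ up-switches. The transposed run gives the same bound for down-switches, with the last window in the role of the first.

*Construction.* For a nonzero relation $x$, let $f(x)$ and $e(x)$ be its first and last nonzero positions. We have $f(x)<e(x)$ because no $p_j$ is zero. Gaussian elimination yields a *minimal-span basis* of $K$, in which all $f(x)$ are distinct and all $e(x)$ are distinct [17].

A sum of such basis vectors starts at their smallest $f$ and ends at their largest $e$. Moreover, the relations of a subsequence are the relations supported on it. Consequently,
$$r[i,j]=(j-i+1)-\#\{\text{basis vectors }x:\ i\le f(x),\ e(x)\le j\}.\tag{3}$$

Say that $x$ *covers* $j$ if $f(x)<j<e(x)$. Call a subset $B$ of the basis *admissible* if no index is covered by more than $k-1$ of its members. For admissible $B$, let $Y_j$ be the span of $\{s_j(x):x\in B\}$. Then $Y_0=Y_m=0$, and (2) gives $Y_{j-1}\subseteq p_j^\perp$. Also,
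$$Y_{j-1}+\langle p_j\rangle=Y_j+\langle p_j\rangle .$$
This space has dimension at most $k$, since $s_j(x)\in\langle p_j\rangle$ unless $x$ covers $j$.

At step $j$, start from $W=Y_{j-1}$ and use Lemma 4. Add $p_j$ if it is missing, rotate, and drop to $Y_j$ if that space is smaller. After step $m$, all qubits are in the 2D code, where we apply $CF^\dagger$.

If $j=e(x)$ for some $x\in B$, then $p_j=s_{j-1}(x)\in Y_{j-1}$, so step $j$ needs no up-switch. The $e(x)$ are distinct. The circuit therefore has budget $k$ and at most $2(m-|B|)$ switches.

*The bounds meet.* Maximizing $|B|$ is a packing problem with one 0/1 variable per basis vector and one constraint per index $1<j<m$. Each column of the constraint matrix has consecutive ones, so the matrix is totally unimodular. The linear relaxation and its dual thus have integral optima [15, Ch. 5]. This gives a polynomial-time algorithm and the identity
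$$\max|B|=\min_{1<t_1<\dots<t_h<m}\Big((k-1)h+\#\{\text{basis vectors covering no }t_l\}\Big).$$
A basis vector covers none of $t_1,\dots,t_h$ if and only if it is supported in a window $[t_l,t_{l+1}]$, and that window is unique. The window lengths sum to $m+h$. By (3), the expression being minimized equals
$$m+kh-\sum_l r[t_l,t_{l+1}].$$
Hence $m-\max|B|=\beta_k$. ∎

**Example 4.** The relation $1101$ of Example 2 covers indices 2 and 3. With two 3D blocks it is admissible, and six switches are optimal for 2D inputs and outputs. With one block, eight are needed, as certified by $r[1,2]+r[2,4]-1=4$.

Without a budget, Theorem 1 shows that reordering commuting rotations never helps. With a budget, finding the best order is hard.

**Proposition 1.** *Given commuting rotations of rank $r$ and a budget $k$, it is NP-hard to decide whether some order of the rotations has an ordered implementation with $2r$ switches.*

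*Proof.* By the proof of Theorem 2, an order achieves $2r$ switches if and only if its whole minimal-span basis is admissible. By (3), the index $j$ is covered by $r[1,j]+r[j,m]-r-1$ basis vectors. The condition is therefore
$$r[1,j]+r[j,m]-r\le k\quad\text{for all }j.\tag{4}$$

Kashyap [18, Section 3] proves that it is NP-hard to decide whether a list of nonzero binary vectors can be ordered so that
$$r[1,j]+r[j+1,m]-r\le k\quad\text{for all }j<m,\tag{5}$$
where $r$ denotes ordinary rank. In his instances, every vector occurs exactly twice. We read these vectors as products of $Z$ operators.

Clearly (4) implies (5). Conversely, take an order satisfying (5), and move each second copy directly behind its first copy. Let $p$ be the vector at position $j$ of the new order, and cut the old order just after the first copy of $p$. The old prefix has the same span as the new positions $1,\dots,j$. The old suffix contains every vector at the new positions $j,\dots,m$, including $p$. The new order therefore satisfies (4). ∎

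## 4 Evaluations

The comparisons in this section are analytical. We report no experiments.

### 4.1 Comparison with Min-Cut

We already know that $\sigma^*$ never exceeds the min-cut value. The ratio between them is unbounded.

Take three registers $a,b,c$ of $\ell$ qubits each. For $i=1,\dots,\ell$, apply some CNOT circuit to $c$, followed by the Toffoli gates $c_j\leftarrow c_j\oplus a_ib_j$ for $j=1,\dots,\ell$. Horner's rule for multiplication in $\mathrm{GF}(2^\ell)$ has this form. Expand each Toffoli gate in the usual way, as a CCZ circuit of CNOT, $T$ and $T^\dagger$ gates between two Hadamard gates on the target. If the CNOT circuits touch every qubit of $c$, no two Hadamard gates are adjacent.

**Proposition 2.** *For these circuits on $n=3\ell$ qubits, min-cut needs at least $2\ell^2$ switches, while $\sigma^*\le2\ell$.*

*Proof.* Each of the $\ell^2$ Toffoli gates has a $T$ or $T^\dagger$ gate on its target between its two Hadamard gates. With the gates fixed, this forces two switches per Toffoli gate.

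The Clifford gates of a complete Toffoli block multiply to the identity, and CNOT circuits map $X$-type operators to $X$-type operators. Every $P_j$ is thus a product of $Z$ operators on $a,b$ and $X$ operators on $c$. Let $J$ consist of the $4\ell$ ports of $a$ and $b$. The extended sequence commutes and spans at most $3\ell$ dimensions. Theorem 1 gives $\sigma(J)\le6\ell-4\ell=2\ell$. ∎

### 4.2 Comparison with Hadamard Minimization

Another strategy keeps all qubits in the 3D code and spends two switches on each Hadamard gate. This corresponds to $J=E$. The space $W$ is then maximal before and after each step. Our construction spends a pair of switches exactly where the algorithm of [9], run on $P_1,\dots,P_m,Q_1,\dots,Q_n$, spends a Hadamard gate. That algorithm therefore uses $\rho(E)-n$ Hadamard gates.

Theorem 1(a) has two consequences for this strategy. First, its Hadamard count is optimal even when parameters may be repeated and when Toffoli gates, $|0\rangle$ ancillas and $Z$ measurements are free. This extends the optimality result of [8].

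Second, the strategy is within $2n$ switches of the optimum, since $\sigma(E)\le\sigma^*+2n$. Our construction closes this additive gap. Furthermore, the strategy occupies $n$ blocks of the 3D code, whereas Theorem 2 applies to any budget.

### 4.3 Limitations

Our optimum does not exploit identities that hold only at special angles, such as $T^2=S$. A T-count optimizer can be run beforehand to use them. Some restriction of this kind is needed for an efficient exact method unless P = NP. An ancilla-free circuit of transversal gates with 2D inputs and no switches is a Clifford circuit. Deciding whether a Clifford+T circuit implements a Clifford operator is NP-hard under Turing reductions, by the reduction in [19, Theorem 1].

Resynthesis may introduce $O(n)$ Clifford gates per T gate, and we do not optimize depth. Whether the saved switches outweigh these gates depends on the hardware. Finally, our results concern code pairs with the gate sets of Section 2.1, whereas the fixed-circuit method of [6] accepts any two gate sets.

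## 5 Conclusion

We determined the minimum number of code switches over all angle-independent implementations of a Clifford+T circuit. With 2D inputs and outputs, it is twice the binary logarithm of the number of frequencies of the circuit. Free input and output codes add a matroid partitioning step. In both cases, an optimal circuit can be built in polynomial time, and ancillas, measurements and postselection cannot improve on it. The same frequency count gives the exact cost of limiting the number of 3D blocks for a given order of rotations. Minimizing the Clifford overhead among switch-optimal circuits remains open.
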